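\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rr}{\overrightarrow{r}}

\begin{document}

\title{Multicolour Ramsey numbers of oriented trees\\ and random sparse digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large must a $k$-edge-coloured tournament be to contain a monochromatic copy of a given sparse acyclic digraph? For oriented trees on $n$ vertices, Buci\'c, Letzter and Sudakov proved the bound $O_k(n^k)$, which is attained by directed paths. We determine the order of magnitude for every oriented tree: it is $\Theta_k(nh^{k-1})$, where $h$ is the length of a longest directed path in the tree. We then show that the same formula holds with high probability for a random $d$-regular acyclic digraph, where it reads $\Theta_{k,d}\big(n(\log n/\log\log n)^{k-1}\big)$. For one colour this is linear, which removes a polylogarithmic factor from a bound of Fox, He and Wigderson.
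\end{abstract}

\section{Introduction}

Given an acyclic digraph $D$, its \emph{$k$-colour oriented Ramsey number} $\rr_k(D)$ is the least $N$ such that every $N$-vertex tournament whose edges are coloured with $k$ colours contains a monochromatic copy of $D$. The \emph{height} of $D$ is the number of edges in a longest directed path of $D$.

Oriented trees are the most studied case. H\"aggkvist and Thomason \cite{HT} proved that $\rr_1(T)=O(n)$ for every oriented tree $T$ on $n$ vertices, and Sumner's conjectured bound $2n-2$ was confirmed for large $n$ by K\"uhn, Mycroft and Osthus \cite{KMO}. With more colours the shape of the tree begins to matter. Stars still have linear Ramsey numbers, whereas Chv\'atal \cite{Ch} and Gy\'arf\'as and Lehel \cite{GL} showed that the directed path requires $(n-1)^k+1$ vertices. Answering a question of Yuster, Buci\'c, Letzter and Sudakov \cite{BLS} proved that $\rr_k(T)=O_k(n^k)$ for every oriented tree. For oriented paths of height $h$ they obtained the correct order $nh^{k-1}$, but the order for a general tree was left open. Our first result determines it.

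\begin{theorem}\label{t:tree}
For every $k\ge 1$ there is a constant $K$ such that every oriented tree $T$ with $n\ge2$ vertices and height $h$ satisfies
$$(n-1)h^{k-1}<\rr_k(T)\le Knh^{k-1}.$$
\end{theorem}

After trees, the natural class to consider is that of bounded degree digraphs. Undirected graphs of bounded degree have linear Ramsey numbers \cite{CRST}, but Fox, He and Wigderson \cite{FHW} discovered that the directed analogue is false. For bounded degree acyclic $D$, the number $\rr_1(D)$ can be superlinear, and $\rr_2(D)$ can be superpolynomial. They also studied the typical case. Let $\overrightarrow{G}(n,d)$ be a uniformly random $d$-regular graph on $\{1,\dots,n\}$, where $dn$ is even, with each edge directed towards its larger end. They proved that $\rr_1(\overrightarrow{G}(n,d))\le n(\log n)^{O_d(1)}$ with high probability. This leaves open whether the logarithmic factor is needed. For $k\ge2$, the best bound we know of is their general quasi-polynomial one, so even polynomial growth was in question. Our second result settles both problems.

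\begin{theorem}\label{t:random}
For fixed $k\ge1$ and $d\ge3$, with high probability
$$\rr_k\big(\overrightarrow{G}(n,d)\big)=\Theta_{k,d}\left(n\Big(\frac{\log n}{\log\log n}\Big)^{k-1}\right).$$
In particular, $\rr_1(\overrightarrow{G}(n,d))=O_d(n)$ with high probability.
\end{theorem}

\noindent Both theorems rest on one embedding lemma. Its proof adapts the method by which Dragani\'c, Munh\'a Correia, Sudakov and Yuster \cite{DMSY} obtained a linear bound for the $1$-subdivision of a transitive tournament. Section 2 states this lemma and explains the method, Section 3 proves it, and Section 4 deduces the two theorems.

\section{Preliminary results and proof ideas}

Digraphs have no loops or parallel edges, and $N^+(v)$ is the out-neighbourhood of $v$. Words such as connected, cycle and adjacent refer to the underlying graph. An \emph{out-tree} is a rooted tree with all edges directed away from the root, an \emph{in-tree} is the reverse of an out-tree, and an \emph{arborescence} is either of these. Logarithms are natural unless a base is shown.

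We use Chernoff's inequality in the form $\mathbb{P}(Y\le\mu/2)\le e^{-\mu/8}$, where $Y$ is a sum of independent indicator variables with mean $\mu$. We also need the Gallai--Milgram theorem \cite{GM}: the vertices of a digraph with independence number $\alpha$ can be partitioned into at most $\alpha$ directed paths.

Our lower bounds come from the standard product colouring (see \cite{BLS}).

\begin{lemma}\label{l:lower}
If $D$ is a connected acyclic digraph with $n\ge2$ vertices and height $h$, then $\rr_k(D)>(n-1)h^{k-1}$.
\end{lemma}
\begin{proof}
Take the transitive tournament on $[h]^{k-1}\times[n-1]$ given by the lexicographic order, and colour each edge by the first coordinate in which its ends differ. For $i<k$, the $i$-th coordinate increases along every edge of colour $i$, so this colour has no directed path with $h$ edges. The components of colour $k$ have only $n-1$ vertices.
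\end{proof}

The next decomposition, a form of which is also used in \cite{BLS}, reduces trees to arborescences.

\begin{lemma}\label{l:fold}
The vertices of an oriented tree can be partitioned into pieces, each inducing an arborescence and each called positive or negative, so that every edge between two pieces is directed from a negative piece to a positive one.
\end{lemma}
\begin{proof}
Root the tree anywhere. Call a non-root vertex negative if it sends an edge to its parent, and call all other vertices positive. The pieces are the maximal connected sets of one sign. A positive piece is an out-tree and a negative piece is an in-tree. If a vertex and its parent have different signs, then by definition the edge between them leaves the negative one.
\end{proof}

It remains to understand when a digraph contains a given arborescence. The obstructions turn out to be large sets of the following kind.

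\begin{definition}
For a real $t>0$, a set $X$ of vertices of a digraph is \emph{$t$-sparse} if every non-empty $Y\subseteq X$ spans fewer than $t|Y|$ edges.
\end{definition}

Note that $X$ is $t$-sparse whenever each of its vertices has fewer than $t$ out-neighbours in $X$. From now on $C=10^5$.

\begin{lemma}\label{l:main}
Let $1\le h\le n$ be integers and let $G$ be a digraph on $M\ge1$ vertices. Suppose that for every $t\ge n/h$, every $t$-sparse set in $G$ has at most $tM/(Cn)$ vertices. Then $G$ contains every arborescence with at most $n$ vertices and height at most $h$.
\end{lemma}

We now describe the ideas of the proof. The argument of \cite{DMSY} bounds the number of poorly connected pairs of vertices at every threshold $t$ simultaneously, by a linear function of $t$. It uses these bounds to control a random sample, and then embeds greedily in a suitable order. (A related sampling argument appears in work of Fox and Li \cite{FL}.)

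The hypothesis of Lemma~\ref{l:main} gives bounds of the same kind: in any induced subgraph, at most $tM/(Cn)$ vertices have out-degree below $t$. We build the arborescence in stages, and for each stage we use a random sample to find a set of vertices in which that stage can always be carried out. Because the bounds are linear in $t$, the size of this set is essentially proportional to the size of the stage, and no logarithm is lost in the total.

For the Ramsey application, a colour which misses some arborescence becomes $t$-sparse after we shrink the vertex set by a factor $O(n/t)=O(h)$. We will show that this can happen at most $k-1$ times.

The following definition and lemma set up the greedy part of the argument.

\begin{definition}
A set $Z\subseteq S\subseteq V(G)$ is a \emph{$(b,\ell)$-reserve} of $S$ if for all $v_1,\dots,v_b\in S\setminus Z$, not necessarily distinct, there are vertex-disjoint directed paths $P_1,\dots,P_b$ in $G[Z]$, each with $\ell$ vertices, such that $P_i$ starts in $N^+(v_i)$.
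\end{definition}

A \emph{$(b,\ell)$-stage} enlarges an out-tree by $b$ new disjoint directed paths with $\ell$ vertices each, where the first vertex of each path receives an edge from an old vertex.

\begin{lemma}\label{l:greedy}
Let $F$ be an out-tree built from its root in $m$ stages, the $i$-th being a $(b_i,\ell_i)$-stage. Suppose that for each $i$, every $S\subseteq V(G)$ has a $(b_i,\ell_i)$-reserve of size at most $z_i$, and that $\sum_i z_i<|V(G)|$. Then $G$ contains $F$.
\end{lemma}
\begin{proof}
Put $S_m=V(G)$. For $i=m,\dots,1$, let $Z_i$ be a $(b_i,\ell_i)$-reserve of $S_i$ of size at most $z_i$, and put $S_{i-1}=S_i\setminus Z_i$. Embed the root in the non-empty set $S_0$. Then, for $i=1,\dots,m$, embed the $i$-th stage in $Z_i$. This is possible because all vertices used before that stage lie in $S_0\cup Z_1\cup\dots\cup Z_{i-1}=S_i\setminus Z_i$.
\end{proof}

\section{Randomised embedding of arborescences}

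Throughout this section $G$ satisfies the hypothesis of Lemma~\ref{l:main}. Put $t_0=n/h\ge1$ and $\beta=M/(Cn)$, so that
\begin{equation}\label{e:sparse}
|X|\le\beta t\qquad\text{whenever $t\ge t_0$ and $X$ is $t$-sparse.}
\end{equation}
We construct two kinds of reserve. The first is obtained by sampling from a fractional dominating set. For an earlier bound on fractional domination in terms of independent sets, see \cite{HLNT}.

\begin{lemma}\label{l:short}
For every $b\ge1$, every $S\subseteq V(G)$ has a $(b,1)$-reserve of size at most $5\beta\big(2b+t_0+8\log(Cn)\big)$.
\end{lemma}
\begin{proof}
Let $\tau=2b+t_0+8\log(Cn)$. For $x\in[0,1]^S$ write $y_v=\sum_{u\in N^+(v)\cap S}x_u$. The map which replaces each $x_v$ by $\min\{1,\max\{0,x_v+\tau-y_v\}\}$ is continuous, so by Brouwer's theorem it has a fixed point $x$. At this point
$$x_v>0\ \Longrightarrow\ y_v\le\tau,\qquad\qquad x_v<1\ \Longrightarrow\ y_v\ge\tau.$$
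Form a random set $R$ by including each $v\in S$ independently with probability $x_v$.

Let $R'$ consist of the vertices of $R$ with fewer than $2\tau$ out-neighbours in $R$. The event $v\in R$ is independent of $|N^+(v)\cap R|$, so Markov's inequality gives $\mathbb{P}(v\in R')\ge x_v/2$. The set $R'$ is always $2\tau$-sparse, and hence \eqref{e:sparse} gives $\mathbb{E}|R|\le2\,\mathbb{E}|R'|\le4\beta\tau$.

Let $B$ consist of the vertices of $S\setminus R$ with fewer than $b$ out-neighbours in $R$. A vertex with $x_v=1$ is never in $B$. Any other vertex has $y_v\ge\tau\ge2b$, so by Chernoff's inequality it lies in $B$ with probability at most $e^{-\tau/8}\le1/(Cn)$. Thus $\mathbb{E}|B|\le\beta$.

For some outcome, therefore, $Z=R\cup B$ has at most $5\beta\tau$ vertices. Every vertex of $S\setminus Z$ has at least $b$ out-neighbours in $Z$, so $Z$ is a $(b,1)$-reserve.
\end{proof}

Applying this lemma at every step of a long path would lose a logarithmic factor. The second kind of reserve avoids the loss by using \eqref{e:sparse} at all thresholds at once.

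\begin{lemma}\label{l:long}
For all $b,\ell\ge1$, every $S\subseteq V(G)$ has a $(b,\ell)$-reserve of size at most $7\beta(9b+t_0)\ell+M/\ell$.
\end{lemma}
\begin{proof}
Let $t=9b+t_0$, so $t\ge10$. Independent sets are $t_0$-sparse, so $S$ can be partitioned into at most $\beta t_0$ directed paths. Cut each path, starting from its first vertex, into \emph{segments} of $\ell$ vertices and a shorter remainder. Discard the remainder and the last segment, if there is one. Let $S'$ be the union of the segments that are kept. Then $|S\setminus S'|\le2\beta t\ell$. For $v\in S'$, let $P_v$ be the subpath with $\ell$ vertices which starts at $v$.

\textbf{The random sample.} Choose one uniformly random vertex from each kept segment, independently, and let $R$ be the resulting set. Then $|R|\le M/\ell$. For distinct $u,v\in R$, the paths $P_u$ and $P_v$ can meet only if $u$ and $v$ lie in consecutive segments. So for each $v\in R$, the path $P_v$ meets at most three of the paths $P_u$ with $u\in R$, including itself.

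Let $B$ be the set of vertices of $S'$ with fewer than $t$ out-neighbours in $R$. For $j\ge0$, let $V_j$ be the set of vertices whose out-degree in $G[S']$ lies in $[2jt\ell,\,2(j+1)t\ell)$. By \eqref{e:sparse} we have $|V_j|\le2(j+1)\beta t\ell$. If $v\in V_j$ and $j\ge1$, then $|N^+(v)\cap R|$ is a sum of independent indicators, one for each segment, with mean at least $2jt$. Hence $\mathbb{P}(v\in B)\le e^{-jt/4}\le e^{-2j}$, and
$$\mathbb{E}|B|\le2\beta t\ell\sum_{j\ge0}(j+1)e^{-2j}=\frac{2\beta t\ell}{(1-e^{-2})^2}\le3\beta t\ell.$$
Fix an outcome with $|B|\le3\beta t\ell$.

\textbf{Thinning the sample.} We cannot afford to reserve $P_v$ for every $v\in R$, so we pass to a robust version of the semi-kernel of Chv\'atal and Lov\'asz \cite{CL}. It is built by two greedy passes in opposite directions, as in \cite{KOSZW}.

Go through $R$ in any order, and put a vertex into $Q'$ if it has fewer than $t$ out-neighbours already in $Q'$. Then go through $Q'$ in the reverse order, and put a vertex into $Q$ if it has fewer than $t$ out-neighbours already in $Q$. Every vertex of $R\setminus Q'$ has at least $t$ out-neighbours in $Q'$, and every vertex of $Q'\setminus Q$ has at least $t$ out-neighbours in $Q$. A vertex of $Q$ has fewer than $t$ out-neighbours in $Q$ on each side of it in the order. So $Q$ is $2t$-sparse and $|Q|\le2\beta t$.

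\textbf{The reserve.} Let
$$Z=(S\setminus S')\cup B\cup R\cup\bigcup_{q\in Q}V(P_q).$$
Then $|Z|\le7\beta t\ell+M/\ell$. Let $v_1,\dots,v_b\in S\setminus Z$ be given, and treat them in turn. From $v_i$, step to an out-neighbour in $R$. If the current vertex is not in $Q'$, step to an out-neighbour in $Q'$. If the current vertex is then not in $Q$, step to an out-neighbour in $Q$.

At each step we choose the new vertex $u$ so that $P_u$ is disjoint from $P_w$ for every vertex $w\in R$ chosen so far, for this or an earlier value of $i$. There are fewer than $3b$ such vertices $w$, so fewer than $9b$ of the at least $t$ options are forbidden. On reaching $q\in Q$, continue along $P_q$. After omitting the vertices $v_i$, we have $b$ disjoint directed paths in $G[Z]$, each with at least $\ell$ vertices. Their initial subpaths with $\ell$ vertices are as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
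The hypothesis is unchanged when all edges of $G$ are reversed. So it suffices to embed an out-tree $F$ with at most $n$ vertices and height at most $h$.

Let $s=n^{1/3}$. Define the \emph{core} of $F$ to consist of the root and all vertices with more than $s^2$ descendants, where a vertex counts as its own descendant. The core is an out-tree with at most $s$ sinks. Therefore at most $2s$ of its vertices have out-degree different from one in the core. Let $0=d_0<d_1<\dots<d_a$ list the depths of these vertices together with $0$, so that $a\le2s$. The core vertices with depth in $(d_{i-1},d_i]$ form disjoint directed paths with exactly $d_i-d_{i-1}$ vertices each. Hence the core can be built in at most $2s$ stages.

Call such a $(b,\ell)$-stage \emph{long} if $\ell\ge8s$, and otherwise replace it by $\ell$ successive $(b,1)$-stages. Then add the vertices outside the core according to their distance from it. This takes at most $\min\{s^2,h\}$ further stages with $\ell=1$. In total there are at most $17s^2$ stages which are not long, and
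$$\sum_ib_i\ell_i\le n,\qquad\sum_i\ell_i\le2h,\qquad\sum_{i\text{ long}}\frac1{\ell_i}\le\frac{2s}{8s}=\frac14.$$
Use Lemma~\ref{l:long} for the long stages and Lemma~\ref{l:short} for the others. Since $t_0h=n$, $\beta n=M/C$ and $s^2\log(Cn)\le n(\log C+2)$, the bounds on the sizes of the reserves add up to at most
$$63\beta n+14\beta t_0h+680\beta s^2\log(Cn)+\frac M4\le\left(\frac{77+680(\log C+2)}{C}+\frac14\right)M<M.$$
Lemma~\ref{l:greedy} now gives a copy of $F$.
\end{proof}

\section{Monochromatic embeddings}

We first find a set of vertices in which every colour that is not negligible contains arborescences everywhere.

\begin{lemma}\label{l:rich}
Let $k\ge1$, $0<\eta<1$ and $1\le h\le n$. Every $k$-edge-coloured tournament on at least $4k\eta^{-1}(C/\eta)^k\,nh^{k-1}$ vertices has a set $S$ of at least $n/\eta$ vertices with the following property. If a colour has at least $\eta|S|^2$ edges in $S$, then every subset of $S$ of size at least $\eta|S|$ contains, in that colour, every arborescence with at most $n$ vertices and height at most $h$.
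\end{lemma}
\begin{proof}
Let $S_0$ be the whole vertex set. Suppose that $j<k$ and that $S_j$ does not have the stated property. Then some colour $c_{j+1}$ has at least $\eta|S_j|^2$ edges in $S_j$, but misses one of the arborescences on a subset of size at least $\eta|S_j|$. Apply Lemma~\ref{l:main} to this colour on this subset. We obtain $t_{j+1}\ge n/h$ and a set $S_{j+1}\subseteq S_j$ which is $t_{j+1}$-sparse in colour $c_{j+1}$ and has size at least $\eta t_{j+1}|S_j|/(Cn)$.

Every set $S_j$ constructed in this way, where $j\le k$, satisfies
$$|S_j|\ge\frac{4k}{\eta}\,nh^{k-1}\prod_{i=1}^j\frac{t_i}{n}.$$
Each factor in the product is at least $1/h$. Consequently $|S_j|\ge n/\eta$ when $j<k$, and $|S_j|\ge4kt_i/\eta$ whenever $1\le i\le j\le k$. By the second inequality, colour $c_i$ has fewer than $t_i|S_j|\le\eta|S_j|^2/(4k)$ edges in $S_j$. In particular, the colours $c_1,c_2,\dots$ are distinct.

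If the process reached $S_k$, this set would have at least four vertices and span fewer than $|S_k|^2/4$ edges in total, which is impossible in a tournament. So the process stops at some $S_j$ with $j<k$, and this set is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tree}]
The lower bound is Lemma~\ref{l:lower}. For the upper bound, let $S$ be given by Lemma~\ref{l:rich} with $\eta=1/(32k)$. Some colour, say red, has at least $|S|^2/(4k)$ edges in $S$. A random bipartition shows that there are disjoint $X,Y\subseteq S$ with at least $2\eta|S|^2$ red edges directed from $X$ to $Y$. Repeatedly delete vertices which meet fewer than $2\eta|S|$ of these edges. Not all edges are lost, so we may assume that the red edges from $X$ to $Y$ form a non-empty bipartite graph $H$ of minimum degree at least $2\eta|S|$.

Partition $T$ as in Lemma~\ref{l:fold}, and order the pieces so that each piece after the first is joined to the earlier ones by exactly one edge. We embed the negative pieces in $X$ and the positive pieces in $Y$. The first piece can be embedded because $|X|,|Y|\ge2\eta|S|$. For a later piece, let $v$ be the image of its unique embedded neighbour. Since $n\le\eta|S|$, the vertex $v$ has at least $\eta|S|$ unused neighbours in $H$. By Lemma~\ref{l:rich} they contain a red copy of the piece. The edge joining this copy to $v$ is red and has the correct direction.
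\end{proof}

For Theorem~\ref{t:random} we replace the pair $(X,Y)$ by a bounded number of regular pairs. Recall that a pair $(A,B)$ in a graph is \emph{$\varepsilon$-regular} if the densities of $(A',B')$ and $(A,B)$ differ by at most $\varepsilon$ whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge\varepsilon|A|$ and $|B'|\ge\varepsilon|B|$. The following is a standard consequence of the multicolour regularity lemma \cite{KS}. One refines the given partition with a much smaller regularity parameter and picks a random part inside each $U_i$.

\begin{lemma}\label{l:reg}
For all $q,r\ge1$ and $\varepsilon>0$ there is $0<\gamma\le1$ with the following property. If $U_1,\dots,U_r$ are disjoint non-empty sets of equal size and the pairs between different sets are coloured with $q$ colours, then there are $A_i\subseteq U_i$ with $|A_i|\ge\gamma|U_i|$ such that every pair $(A_i,A_j)$ is $\varepsilon$-regular in every colour.
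\end{lemma}

The next lemma follows the embedding of arrangeable graphs by Chen and Schelp \cite{CS}, except that each step embeds a whole arborescence.

\begin{lemma}\label{l:pieces}
For all $k,p\ge1$ and $L\ge2$ there is $K$ such that the following holds for $1\le h\le n$. Let $D$ be an $n$-vertex digraph whose vertices are partitioned into pieces $W_1,\dots,W_m$. Suppose that each piece induces an arborescence of height at most $h$ and is assigned a level in $[L]$, and that:
\begin{itemize}
\item[$({\rm P}1)$] every edge between two pieces is directed from a lower level to a strictly higher one;
\item[$({\rm P}2)$] for $i<j$, at most one vertex of $W_i$ has a neighbour in $W_j$;
\item[$({\rm P}3)$] each $W_i$ is adjacent to at most $p$ earlier pieces, and to at most $p$ later pieces which are also adjacent to one of $W_1,\dots,W_{i-1}$.
\end{itemize}
Then $\rr_k(D)\le Knh^{k-1}$.
\end{lemma}
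\begin{proof}
Let $\varepsilon=(4k)^{-p}/(L+p+2)$, let $r$ be the $2k$-colour Ramsey number of the complete graph on $L$ vertices, and take $\gamma$ from Lemma~\ref{l:reg} with $q=2k$. Put $\gamma'=\gamma/(2r)$ and $\eta=\varepsilon\gamma'^2$. Let $S$ be given by Lemma~\ref{l:rich}, and note that $|S|\ge 1/\eta\ge r$.

Choose disjoint sets $U_1,\dots,U_r\subseteq S$ of size $\lfloor|S|/r\rfloor$. For $i<j$, an edge between $U_i$ and $U_j$ has one of $2k$ types, given by its colour and its direction. Apply Lemma~\ref{l:reg} to these types, and then apply Ramsey's theorem to the most frequent type in each pair. After reversing the order if necessary, we get a colour, say red, and disjoint sets $A_1,\dots,A_L$ of size at least $\gamma'|S|$ such that for $a<b$ the red edges from $A_a$ to $A_b$ form an $\varepsilon$-regular pair of density at least $1/(2k)$. Let $H$ be the graph formed by these edges. Red has at least $\eta|S|^2$ edges in $S$, and $\varepsilon|A_a|\ge\eta|S|\ge n$ for every $a$.

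We embed $W_1,\dots,W_m$ in order, placing the pieces of level $a$ in $A_a$. For a piece $W_j$ of level $a$ which is not yet embedded, consider the embedded vertices that have a neighbour in $W_j$. The \emph{candidate set} $X_j$ is the set of vertices of $A_a$ adjacent in $H$ to all of their images. We maintain
$$|X_j|\ge(4k)^{-e_j}|A_a|,$$
where $e_j\le p$ is the number of embedded pieces adjacent to $W_j$.

Suppose the next piece is $W_i$, of level $a$. By $({\rm P}3)$, all but at most $p$ of the later pieces adjacent to $W_i$ still have a whole set $A_b$ as their candidate set. So these pieces have at most $L+p$ distinct candidate sets $X$. By $({\rm P}1)$, each such $X$ lies in some $A_b$ with $b\ne a$, and $|X|\ge\varepsilon|A_b|$. By regularity, at most $\varepsilon|A_a|$ vertices of $A_a$ have fewer than $|X|/(4k)$ neighbours in $X$ in the graph $H$.

Remove these vertices from $X_i$, for each $X$, and also remove the vertices already used. At least
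$$\big((4k)^{-p}-(L+p+1)\varepsilon\big)|A_a|=\varepsilon|A_a|\ge\eta|S|$$
vertices remain, so they contain a red copy of $D[W_i]$. By $({\rm P}1)$ and the definition of $X_i$, all edges to earlier pieces are red and correctly directed. By $({\rm P}2)$, each later adjacent piece receives just one new constraint, so its candidate set shrinks by a factor of at most $4k$. The embedding can therefore be completed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:random}]
Let $G$ be a random $d$-regular graph on $n$ vertices. Give its vertices independent uniform labels $\lambda(v)\in(0,1)$, and direct each edge towards the larger label. Up to isomorphism, the resulting digraph $D$ is distributed as $\overrightarrow{G}(n,d)$. With high probability $G$ is connected \cite{W}, and every ball of radius $\rho=\lfloor\frac15\log_{d-1}n\rfloor$ in $G$ contains at most one cycle \cite{LS}. Fix such a graph $G$, so that only the labels are random.

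\textbf{The height.} Let $h=\lceil2\log n/\log\log n\rceil$. The expected number of directed paths with $h$ edges is at most $nd^h/(h+1)!=o(1)$, so with high probability $D$ has height at most $h$.

Let $\ell=\lfloor\log n/(2\log\log n)\rfloor$. Balls of radius $2\ell$ have $n^{o(1)}$ vertices, so there are $n^{1-o(1)}$ vertices at pairwise distance more than $2\ell$. As $G$ is connected, each of them starts a path with $\ell$ edges, and these paths are disjoint. The labels increase along each path independently with probability $1/(\ell+1)!=n^{-1/2+o(1)}$. So with high probability $D$ has height at least $\ell$, and Lemma~\ref{l:lower} gives the lower bound.

\textbf{The clusters.} Let $L_0=(2^dd^8)^{2d+2}$ and $I(v)=\lceil L_0\lambda(v)\rceil$. Call an edge $uv$ \emph{short} if $I(u)=I(v)$. Call a vertex \emph{heavy} if it meets a short edge, and \emph{light} otherwise. Let $\Gamma$ be the graph formed by the edges with at least one heavy end, and call its components \emph{clusters}.

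A cluster with $j$ vertices has at least $j/(d+1)$ heavy vertices, so it contains a forest of at least $j/(2d+2)$ short edges. There are at most $nd^{2j}$ connected sets of $j$ vertices in $G$, and each spans at most $2^{dj}$ forests. A given forest with $f$ edges consists of short edges with probability $L_0^{-f}$. Hence the probability that some cluster has at least $\rho$ vertices is at most
$$\sum_{j\ge\rho}n\left(d^22^dL_0^{-1/(2d+2)}\right)^j=n\sum_{j\ge\rho}d^{-6j}=O(n^{-1/5}).$$
We may therefore assume that every cluster has at most one cycle. In each cluster choose one heavy vertex, lying on the cycle if there is one, and call it \emph{special}. Deleting the special vertices from $\Gamma$ leaves a forest $\Gamma'$.

\textbf{The pieces.} For a heavy vertex $v$ whose cluster has special vertex $z$, let $\sigma(v)\in\{-1,0,1\}$ be the sign of $\lambda(v)-\lambda(z)$. For a light vertex put $\sigma(v)=0$. In the lexicographic order, the pair $(I(v),\sigma(v))$ never decreases along an edge of $D$. An edge along which it is constant is short and has no special end, so these edges form a subforest of $\Gamma'$.

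Apply Lemma~\ref{l:fold} to each component of this subforest, and make every remaining vertex a positive piece by itself. Each piece induces an arborescence of height at most $h$, and the light and special vertices are singleton pieces. Define the level of a piece by its values of $I$ and $\sigma$ and its sign, ordered lexicographically with negative before positive. There are at most $L=6L_0$ levels, and $({\rm P}1)$ holds.

Contracting the pieces in $\Gamma'$ gives a forest $\Gamma^*$ without multiple edges. Root each of its components. We list first the special vertices, then the other pieces of heavy vertices in non-decreasing order of depth in $\Gamma^*$, and finally the light vertices.

We check $({\rm P}2)$ and $({\rm P}3)$ with $p=d+1$. Both are immediate when $W_i$ is a singleton. Otherwise $W_i$ and all earlier pieces consist of heavy vertices, so all edges meeting them lie in $\Gamma$. A later piece is not special, so it is joined to $W_i$ by at most one edge. This gives $({\rm P}2)$.

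Let $z$ be the special vertex of the cluster containing $W_i$. The only earlier pieces that can be adjacent to $W_i$ are $\{z\}$ and the parent of $W_i$ in $\Gamma^*$. Now let $W_j$ be a later piece adjacent both to $W_i$ and to some $W_{i'}$ with $i'<i$. If $W_{i'}$ is special, then it equals $\{z\}$, and there are at most $d$ such pieces $W_j$. Otherwise $W_iW_jW_{i'}$ is a path in $\Gamma^*$. Since $W_{i'}$ is no deeper than $W_i$, the piece $W_j$ must be the parent of $W_i$. This gives $({\rm P}3)$.

Lemma~\ref{l:pieces} now yields $\rr_k(D)=O_{k,d}(nh^{k-1})$, as required.
\end{proof}

\section{Concluding remarks}

We have shown that the product colouring of Lemma~\ref{l:lower} is optimal up to a constant factor for every oriented tree and for a typical regular acyclic digraph. We have not determined the constants. The proof gives $K=k^{k+o(k)}$ in Theorem~\ref{t:tree}, while the constant in Theorem~\ref{t:random} comes from the regularity lemma.

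Burr \cite{B} conjectured that a digraph missing some oriented tree on $n\ge2$ vertices has chromatic number less than $2n-2$. For arborescences, Lemma~\ref{l:main} confirms up to a constant factor what this predicts for independent sets. Indeed, a $t$-sparse set $X$ with $t\ge1$ contains an independent set of size at least $|X|/(3t)$. Taking $h=n$, we see that an $M$-vertex digraph missing some arborescence on $n$ vertices has an independent set of size at least $M/(3Cn)$.

Finally, one may colour the complete digraph instead of a tournament. For $k\ge2$ colours, Buci\'c, Letzter and Sudakov \cite{BLS} showed that $O_k(n^{k-1})$ vertices then force a monochromatic copy of any $n$-vertex oriented tree. Theorem~\ref{t:tree} suggests that $O_k(nh^{k-2})$ vertices should be enough for trees of height $h$, but our argument does not prove this.

\end{document}
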